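\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\n}{\noindent}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\oV}{\overline V}
\newcommand{\oH}{\overline H}
\newcommand{\DD}{\mathscr D}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Coupling in thin quantum waveguides]{A short proof of the coupling theorem for thin quantum waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian on a planar strip whose width and curvature are rescaled so that the strip collapses onto a broken line. Albeverio, Cacciapuoti and Finco proved that its resolvent, projected on the transversal modes, converges in norm. The limit decouples the two half-lines, unless a zero energy resonance couples them through a scale invariant point interaction. We give a short proof of this theorem, under the original hypotheses and with rates of convergence. The conditions in the vertex are read off from the exact solution of a one dimensional resolvent equation, by one application of Gronwall's inequality and one Wronskian identity. No low energy expansion, resolvent kernel or corrector is needed.
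\end{abstract}

\section{Introduction}

\n An electron in a quantum wire moves in a region which is much longer than it is wide. A network of such wires is commonly described by a quantum graph, that is, by one dimensional Schr\"odinger equations on the edges of a graph together with matching conditions in its vertices (see \cite{BK}). Self-adjointness leaves a large freedom in these conditions, and one would like to know which of them are selected when a domain of positive width shrinks to the graph.

\n The answer depends on the walls of the domain. Neumann walls lead, for a natural scaling, to Kirchhoff conditions (see, e.g., \cite{KZ}, \cite{EP}). With Dirichlet walls the transversal energy diverges and must be subtracted. Near the resulting threshold the edges typically decouple, and the exceptions are due to threshold resonances (see \cite{Po}, \cite{MV}, \cite{Gr}, and \cite{DT} for a confining potential).

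\n An explicit model in which a coupling survives was found by S.~Albeverio, C.~Cacciapuoti and D.~Finco \cite{ACF}. It is a strip of width $2\ve^\al d$ around a curve of curvature $\ve^{-1}\ga(t/\ve)$, with $\ga$ compactly supported. They proved that for $\al>5/2$ the limit on each transversal mode is the Laplacian on the line with a point interaction in the origin. The interaction couples the two half-lines if $-d^2/dt^2-\ga^2/4$ has a zero energy resonance, and otherwise it is a Dirichlet condition. Variants of the model were treated in \cite{CE} and \cite{CF}.

\n The purpose of this paper is to give a simpler proof of that result, which is stated below as theorem \ref{mainth}.

\n The difficulty lies in the limit of the one dimensional operator $-d^2/dt^2+\ve^{-2}\oV(t/\ve)$, with $\oV=-\ga^2/4$. In \cite{ACF} it is obtained from the low energy expansion of D.~Boll\'e, F.~Gesztesy and S.~F.~J.~Wilk \cite{BGW}. The expansion is then used a second time, for the resolvent bounds which permit the passage from the strip to the line. The simplest earlier treatment of the one dimensional limit that we know is due to Yu.~Golovaty and R.~Hryniv \cite{GH1} (see \cite{GH2} for potentials without compact support). They start from the solution of the limit problem and build an approximate solution out of several auxiliary problems, chosen differently in the two cases. They then estimate its four jumps and remove them with a further corrector. C.~Cacciapuoti \cite{C1} revisited the waveguide, for smooth $\ga$, by matching the solutions on the edges with the resolvent of a Neumann operator on the bent part; see also \cite{C2}, where graphs with a small core are treated by a Kre\u{\i}n formula.

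\n We argue in the opposite direction to \cite{GH1}, starting from the exact solution for $\ve>0$. Self-adjointness bounds it in $L^2$. Outside the bend it solves the free equation, so its values and derivatives at the two ends of the bend are bounded as well. In the variable $x=t/\ve$ both derivatives become $O(\ve)$. Hence, inside the bend, the solution is a multiple of one fixed zero energy solution, up to an error $O(\ve)$ in $H^2$. This single estimate gives the alternative between the two cases and, with a Wronskian identity, the conditions in the vertex. It also gives the bound needed to pass from the strip to the line.

\n Several ingredients are taken from the works above. The comparison with a one dimensional operator is the scheme of \cite{ACF}. The description of the coupling by the end values of the zero energy solution, the use of the Cauchy problem and of the Wronskian on the rescaled interval, and the rate $\ve^{1/2}$ are in \cite{GH1}. The test of the two dimensional operator on a product function and the exponents $\al-3/2$ and $\al-5/2$ are in \cite{C1}. Bounds on the edges are combined with linear algebra for the boundary values also in \cite{BLS}, for graphs with shrinking edges and bounded potentials. Our contribution is the a priori argument just described, which replaces both the expansions and the correctors.

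\n Section \ref{sec1} contains the model and the statement, and section \ref{sec2} the whole proof of convergence. In section \ref{sec3} we check that our coupling constant agrees with the constants of \cite{ACF}.

\section{\label{sec1}Main theorem}

\n Let $\Ga=\{(\ga_1(t),\ga_2(t)),\ t\in\RE\}$ be a planar curve without self-intersections, parameterized by arc length, with signed curvature $\ga=\ga_2'\ga_1''-\ga_1'\ga_2''$. We suppose that $\ga$ has compact support and is piecewise $C^2$ (that is, $C^1$ with at most finitely many discontinuities of $\ga''$), and that $\ga'$ and $\ga''$ are bounded. We fix $\ell>0$ such that $\operatorname{supp}\ga\subset(-\ell,\ell)$, and $d>0$ such that $d\sup|\ga|<1$.

\n For $0<\ve\leqslant1$ and $\al\geqslant1$, let $\Omega_\ve$ be the strip of width $2\ve^\al d$ around the curve of curvature $\ve^{-1}\ga(t/\ve)$. Its points are labelled by $(t,s)\in\Omega'=\RE\times[-d,d]$, where $t$ is the arc length and $\ve^\al s$ is the signed distance along the normal. (A strip which overlaps itself is regarded as immersed; this plays no role below.) We put
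\begin{gather*}
J_\ve(x,s)=1+\ve^{\al-1}s\ga(x)\geqslant 1-d\sup|\ga|>0\,,\\
V_\ve(x,s)=-\frac{\ga(x)^2}{4J_\ve^2}
+\frac{\ve^{\al-1}s\ga''(x)}{2J_\ve^3}
-\frac54\,\frac{\ve^{2\al-2}s^2\ga'(x)^2}{J_\ve^4}\,.
\end{gather*}
The theorem concerns the Dirichlet Laplacian written in these coordinates, whose form is classical (see \cite{ES}, \cite{DE}).

\begin{proposition}\label{prop1}
The operator
\begin{equation}\label{Heps}
-\frac{\partial}{\partial t}\,\frac{1}{J_\ve(t/\ve,s)^2}\,\frac{\partial}{\partial t}
-\frac{1}{\ve^{2\al}}\frac{\partial^2}{\partial s^2}
+\frac1{\ve^2}V_\ve(t/\ve,s)\,,
\end{equation}
defined on the smooth functions in $L^2(\Omega')$ which vanish at $s=\pm d$ and whose image is in $L^2(\Omega')$, is essentially self-adjoint. Its closure $H_\ve$ is unitarily equivalent to the Dirichlet Laplacian $-\Delta^D_{\Omega_\ve}$.
\end{proposition}

\n Let $\phi_n$, $n=1,2,\dots$, be the real orthonormal Dirichlet eigenfunctions of $-d^2/ds^2$ on $[-d,d]$, so that
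\[
-\ve^{-2\al}\phi_n''=\la_{\ve,n}\phi_n\,,\qquad
\la_{\ve,n}=\Big(\frac{n\pi}{2\ve^\al d}\Big)^2\,.
\]
For $k^2\in\CO\backslash\RE$ the matrix elements of the renormalized resolvent are the operators in $L^2(\RE)$ given by
\[
\big(R^\ve_{n,m}(k^2)f\big)(t)=\int_{-d}^d\phi_n(s)\,
\big[(H_\ve-k^2-\la_{\ve,m})^{-1}(f\otimes\phi_m)\big](t,s)\,ds\,.
\]

\n Their limit is governed by $\oH=-d^2/dt^2+\oV$, with $\oV=-\ga^2/4$. One says that $\oH$ has a zero energy resonance if the equation $\oH\psi_r=0$ has a bounded solution which is not in $L^2(\RE)$. Let $\psi$ be the real function defined by
\begin{equation}\label{psi}
-\psi''+\oV\psi=0\,,\qquad\psi(-\ell)=1\,,\qquad\psi'(-\ell)=0\,.
\end{equation}
Every solution of the differential equation is affine on each side of $(-\ell,\ell)$. A bounded solution is therefore constant there, and it is a multiple of $\psi$. It follows that
\begin{equation}\label{res}
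\oH\ \text{has a zero energy resonance}\quad\Longleftrightarrow\quad\psi'(\ell)=0\,.
\end{equation}
In that case we set $\rho=\psi(\ell)$. This number is real, and it is not zero by uniqueness for the Cauchy problem.

\n The two limit operators $\oH^D$ and $\oH^r$ act as $-d^2/dt^2$ for $t\neq0$, on the domains
\begin{align*}
\DD(\oH^D)&=\{g\in H^2(\RE\setminus0)\,:\ g(0^+)=g(0^-)=0\}\,,\\
\DD(\oH^r)&=\{g\in H^2(\RE\setminus0)\,:\ g(0^+)=\rho\,g(0^-)\,,\ \rho\,g'(0^+)=g'(0^-)\}\,.
\end{align*}
They are self-adjoint, being associated with the closed form $\int|g'|^2$ on the functions in $H^1(\RE\setminus0)$ with $g(0^\pm)=0$ and with $g(0^+)=\rho g(0^-)$, respectively. In \cite{ACF} the domain of $\oH^r$ is written in terms of two constants $c_1$ and $c_2$; proposition \ref{prop2} shows that it is the same domain.

\n We write $\|\cdot\|$ for the norm of $L^2(\RE)$ and for the corresponding operator norm. The letter $c$ denotes constants which depend only on $\ga$, $\ell$, $d$ and $k$, and $O(\ve^p)$ denotes a quantity of modulus at most $c\,\ve^p$.

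\begin{theorem}\label{mainth}
Let $\ga$ be as above, and let $k^2\in\CO\backslash\RE$, $\Im k>0$. The following holds for all $n,m\geqslant1$.

\n 1) If $\oH$ has no zero energy resonance, then
\[
\big\|R^\ve_{n,m}(k^2)-\delta_{n,m}(\oH^D-k^2)^{-1}\big\|\leqslant c\,\big(\ve+\ve^{\al-3/2}\big)\,.
\]

\n 2) If $\oH$ has a zero energy resonance, then
\[
\big\|R^\ve_{n,m}(k^2)-\delta_{n,m}(\oH^r-k^2)^{-1}\big\|\leqslant c\,\big(\ve^{1/2}+\ve^{\al-5/2}\big)\,.
\]

\n In particular, for $\al>5/2$ the left hand side tends to zero as $\ve\to0$ in both cases.
\end{theorem}

\n The last sentence is Theorem 1 of \cite{ACF}.

\section{\label{sec2}Proof of Theorem \ref{mainth}}

\n The proof consists of three short lemmas. The first is the a priori estimate, the second compares the line with the limit operator, and the third compares the strip with the line.

\n Fix $f\in L^2(\RE)$ with $\|f\|=1$. Let $\oH_\ve=-d^2/dt^2+\ve^{-2}\oV(t/\ve)$, which is self-adjoint on $H^2(\RE)$, and put
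\[
g=(\oH_\ve-k^2)^{-1}f\,,\qquad w(x)=g(\ve x)\,,\qquad
g_\pm=g(\pm\ve\ell)\,,\qquad g'_\pm=g'(\pm\ve\ell)\,.
\]
We shall use the bound $\|(A-k^2)^{-1}\|\leqslant|\Im k^2|^{-1}$, valid for every self-adjoint $A$, and the Sobolev inequality
\begin{equation}\label{sob}
\sup_I\big(|y|+|y'|\big)\leqslant c\,\big(\|y\|_{L^2(I)}+\|y''\|_{L^2(I)}\big)\,,
\end{equation}
where $I$ is $(-\ell,\ell)$ or any half-line. By translation and reflection the constant is the same for all half-lines.

\begin{lemma}\label{lemma1}
In case 1 we have $\|w\|_{H^2(-\ell,\ell)}=O(\ve)$. In case 2 we have $\|w\|_{H^2(-\ell,\ell)}=O(1)$ and
\begin{equation}\label{bc}
g_+-\rho\,g_-=O(\ve)\,,\qquad\rho\,g'_+-g'_-=O(\ve^{1/2})\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|g\|=O(1)$, and $-g''=f+k^2g$ for $|t|>\ve\ell$. By \eqref{sob} on these two half-lines, $g_\pm$ and $g'_\pm$ are $O(1)$. Therefore
\begin{equation}\label{inner}
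-w''+\oV w=h\,,\qquad w'(\pm\ell)=\ve g'_\pm=O(\ve)\,,
\end{equation}
where $h(x)=\ve^2(f+k^2g)(\ve x)$ satisfies $\|h\|=O(\ve^{3/2})$.

\n The function $\eta=w-g_-\psi$ solves $\eta''=\oV\eta-h$, with $\eta(-\ell)=0$ and $\eta'(-\ell)=O(\ve)$. Gronwall's inequality gives $|\eta|+|\eta'|=O(\ve)$ on $[-\ell,\ell]$, and the equation then bounds $\eta''$ in $L^2(-\ell,\ell)$. Thus
\begin{equation}\label{key}
w=g_-\psi+O(\ve)\qquad\text{in }C^1[-\ell,\ell]\text{ and in }H^2(-\ell,\ell)\,.
\end{equation}
In particular $\|w\|_{H^2(-\ell,\ell)}=O(1)$. Comparing the values of $w'(\ell)$ in \eqref{inner} and \eqref{key} we find
\[
g_-\,\psi'(\ell)=O(\ve)\,.
\]
In case 1, $\psi'(\ell)\neq0$ by \eqref{res}. Hence $g_-=O(\ve)$, and the claim follows from \eqref{key}.

\n In case 2, the first relation in \eqref{bc} is \eqref{key} at $x=\ell$. For the second we integrate the identity $(\psi w'-\psi'w)'=-\psi h$ over $(-\ell,\ell)$. Since $\psi'(\pm\ell)=0$, this gives
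\[
\ve\,(\rho\,g'_+-g'_-)=-\int_{-\ell}^{\ell}\psi h\,dx=O(\ve^{3/2})\,.\qedhere
\]
\end{proof}

\n Now let $g_0=(\oH^D-k^2)^{-1}f$ in case 1 and $g_0=(\oH^r-k^2)^{-1}f$ in case 2.

\begin{lemma}\label{lemma2}
We have $\|g-g_0\|=O(\ve)$ in case 1 and $\|g-g_0\|=O(\ve^{1/2})$ in case 2.
\end{lemma}

\begin{proof}
Both $g_0$ and $g_0''=-f-k^2g_0$ are $O(1)$ in $L^2(\RE\setminus0)$. By \eqref{sob}, $g_0$ and $g_0'$ are uniformly $O(1)$. With the Cauchy--Schwarz inequality for $g_0''$ we obtain
\begin{equation}\label{taylor}
g_0(\pm t)=g_0(0^\pm)+O(\ve)\,,\qquad g_0'(\pm t)=g_0'(0^\pm)+O(\ve^{1/2})\,,\qquad0<t\leqslant\ve\ell\,.
\end{equation}
The difference $q=g-g_0$ is in $L^2(\RE)$ and solves $-q''=k^2q$ for $|t|>\ve\ell$. Since $\Im k>0$,
\[
q(t)=q_\pm\,e^{ik(|t|-\ve\ell)}\quad\text{for }\pm t\geqslant\ve\ell\,,\qquad q_\pm=q(\pm\ve\ell)\,.
\]
Consequently $q'(\pm\ve\ell)=\pm ikq_\pm$ and
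\begin{equation}\label{norm}
\|q\|\leqslant c\,\big(|q_+|+|q_-|\big)+c\,\ve^{1/2}\sup_{0<|t|\leqslant\ve\ell}|q(t)|\,.
\end{equation}

\n In case 1, $g$ and $g_0$ are both $O(\ve)$ for $0<|t|\leqslant\ve\ell$, by lemma \ref{lemma1} and \eqref{taylor}. So \eqref{norm} gives $\|q\|=O(\ve)$.

\n In case 2 they are both $O(1)$ there. Moreover, by \eqref{taylor} and the definition of $\DD(\oH^r)$, the relations \eqref{bc} hold also for $g_0$, and hence for $q$:
\[
q_+-\rho\,q_-=O(\ve)\,,\qquad ik\,(\rho\,q_++q_-)=O(\ve^{1/2})\,.
\]
This linear system has determinant $ik(1+\rho^2)\neq0$. Thus $q_\pm=O(\ve^{1/2})$, and \eqref{norm} gives $\|q\|=O(\ve^{1/2})$.
\end{proof}

\begin{lemma}\label{lemma3}
For all $n,m\geqslant1$,
\[
\|R^\ve_{n,m}(k^2)f-\delta_{n,m}\,g\|\leqslant c\,\ve^{\al-5/2}\|w\|_{H^2(-\ell,\ell)}\,.
\]
\end{lemma}

\begin{proof}
For fixed $\ve$ the expression \eqref{Heps} has bounded coefficients, and $C_0^\infty(\RE)$ is dense in $H^2(\RE)$. Since $H_\ve$ is closed, $g\otimes\phi_m$ belongs to its domain and $H_\ve$ acts on it by \eqref{Heps}. Using $(\oH_\ve-k^2)g=f$ we get
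\begin{equation}\label{residual}
(H_\ve-k^2-\la_{\ve,m})(g\otimes\phi_m)=f\otimes\phi_m+\Phi\,,
\end{equation}
where
\[
\Phi(\ve x,s)=\frac1{\ve^2}\Big[(1-J_\ve^{-2})\,w''(x)-(\partial_xJ_\ve^{-2})\,w'(x)+(V_\ve-\oV)\,w(x)\Big]\phi_m(s)\,.
\]
The three coefficients in the bracket vanish for $|x|\geqslant\ell$. They are uniformly $O(\ve^{\al-1})$, because $\ga$, $\ga'$, $\ga''$ and $J_\ve^{-1}$ are bounded. Since $dt=\ve\,dx$,
\[
\|\Phi\|_{L^2(\Omega')}\leqslant c\,\ve^{-2}\,\ve^{\al-1}\,\ve^{1/2}\,\|w\|_{H^2(-\ell,\ell)}\,.
\]
To conclude, apply to \eqref{residual} the operator $(H_\ve-k^2-\la_{\ve,m})^{-1}$, whose norm is at most $|\Im k^2|^{-1}$, and take the component along $\phi_n$.
\end{proof}

\n{\bf Proof of theorem \ref{mainth}}. By lemma \ref{lemma3},
\[
\|R^\ve_{n,m}(k^2)f-\delta_{n,m}\,g_0\|\leqslant\|g-g_0\|+c\,\ve^{\al-5/2}\|w\|_{H^2(-\ell,\ell)}\,.
\]
By lemmas \ref{lemma1} and \ref{lemma2} the right hand side is at most $c(\ve+\ve^{\al-3/2})$ in case 1, and at most $c(\ve^{1/2}+\ve^{\al-5/2})$ in case 2. The constants do not depend on the unit vector $f$, so these are bounds for the operator norms.\hfill$\square$

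\section{\label{sec3}Properties of the Hamiltonian $\oH^r$}

\n It remains to compare our parameter $\rho$ with the notation of \cite{ACF}, which comes from \cite{BGW}. This notation presupposes $\ga\not\equiv0$; for the straight strip $\rho=1$ and $\oH^r$ is the free Laplacian.

\n Let $v=|\oV|^{1/2}$ and $u=\operatorname{sgn}(\oV)\,v$, so that $(v,u)=\int\oV\neq0$, where $(\cdot\,,\cdot)$ is the scalar product of $L^2(\RE)$. Let $m_0$ be the operator with kernel $-\frac12u(t)|t-t'|v(t')$, and let $Q\varphi=\varphi-u\,(v,\varphi)/(v,u)$. Given a nonzero solution $\varphi_0\in L^2(\RE)$ of
\begin{equation}\label{eqphi0}
\varphi_0+Qm_0Q\varphi_0=0\,,
\end{equation}
one sets
\[
c_1=\frac{(v,m_0\varphi_0)}{(v,u)}\,,\qquad c_2=\frac12\int_\RE t\,v(t)\varphi_0(t)\,dt\,.
\]
The resonant limit operator is defined in \cite{ACF} by the conditions
\begin{equation}\label{acfbc}
(c_1+c_2)g(0^+)=(c_1-c_2)g(0^-)\,,\qquad(c_1-c_2)g'(0^+)=(c_1+c_2)g'(0^-)\,.
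\end{equation}
The following fact is essentially Lemma 2.2 of \cite{BGW}. We prove it to keep the paper self-contained.

\begin{proposition}\label{prop2}
Let $\ga\not\equiv0$. Equation \eqref{eqphi0} has a nonzero solution if and only if $\oH$ has a zero energy resonance. For any such solution
\[
c_1+c_2\neq0\,,\qquad\rho=\frac{c_1-c_2}{c_1+c_2}\,.
\]
Hence \eqref{acfbc} are the conditions which define $\DD(\oH^r)$ in section \ref{sec1}.
\end{proposition}

\begin{proof}
The operator $Q$ is a projection onto $\{\varphi:(v,\varphi)=0\}$, and $Qu=0$. For $\varphi_0$ in its range put
\[
F(t)=\frac12\int_\RE|t-t'|\,v(t')\varphi_0(t')\,dt'\,.
\]
Then $F''=v\varphi_0$, $m_0\varphi_0=-uF$, and $F(t)=\mp c_2$ for $\pm t\geqslant\ell$.

\n A nonzero solution of \eqref{eqphi0} lies in the range of $Q$, so the equation reads $\varphi_0=u\,(c_1+F)$. Thus $c_1+F$ is a nonzero solution of the differential equation in \eqref{psi}, equal to $c_1+c_2$ for $t\leqslant-\ell$ and to $c_1-c_2$ for $t\geqslant\ell$. It must coincide with $(c_1+c_2)\psi$. Therefore $c_1+c_2\neq0$, $\psi'(\ell)=0$ and $c_1-c_2=(c_1+c_2)\rho$.

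\n Conversely, suppose that $\psi'(\ell)=0$ and take $\varphi_0=u\psi$. It is not zero, because $u\not\equiv0$ and the zeros of $\psi$ are isolated. Also $(v,\varphi_0)=\int\psi''=0$, so $Q\varphi_0=\varphi_0$. The function $\psi-F$ is bounded and affine, hence constant. Then $\varphi_0+m_0\varphi_0=u\,(\psi-F)$ is a multiple of $u$, and applying $Q$ we obtain \eqref{eqphi0}.
\end{proof}

\end{document}
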